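\documentclass[11pt,tbtags,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[square, comma, numbers, sort&compress]{natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\epsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vd}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\def\P{{\mathbb P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bf Remark}]}{\end{trivlist}}

\title[Sequential testing without smooth fit]{Sequential testing of the sign of a Brownian drift without smooth fit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 62L10, 60G40; Secondary 62C10}
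\keywords{Sequential testing; Bayes risk; optimal stopping; integral equations}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ekstr\"om and Vaicenavicius on Bayesian sequential tests for the sign of a Brownian drift under a general prior. The theorem says that it is optimal to stop when the posterior probability of a non-negative drift reaches one of two continuous monotone boundaries, and that these boundaries solve a pair of integral equations. We obtain the equations from an elementary two-sided inequality, without concavity of the value function, partial differential equations, smooth fit or local time. Continuity of the boundaries and their long-term limits are then read off from the resulting formula for the value. The proof also shows that the equations have only one continuous solution when the horizon is infinite, a question left open in the original paper.
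\end{abstract}

\maketitle

\section{Introduction}

A basic problem of sequential analysis is to decide, quickly and reliably, in which direction a noisy signal is drifting. In its Brownian version one observes
\[X_t=Bt+W_t,\]
where $W$ is a standard Brownian motion and $B$ is an independent random variable with a known distribution $\mu$. At a time of one's own choosing, but no later than a horizon $T\in(0,\infty]$, one must declare either that $B<0$ or that $B\geq0$. A false declaration costs $1$, and each unit of time costs $c>0$.

Normal priors were studied by Bather \cite{B} and, with another loss function, by Chernoff \cite{C}. For two-point priors the problem was solved by Shiryaev \cite{S} when $T=\infty$ and by Gapeev and Peskir \cite{GP} when $T<\infty$. The general case is due to Ekstr\"om and Vaicenavicius \cite{EV}. They discovered that the volatility of the posterior probability $\Pi_t=\P(B\geq0\,|\,\F_t)$ is non-increasing in time. From this they deduced that the optimal boundaries for $\Pi$ are monotone and continuous and solve two integral equations, uniquely so if $T<\infty$.

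The proof in \cite{EV} passes through a free-boundary problem. Concavity and time-monotonicity of the value function come from Bermudan approximations and the comparison theorems of \cite{JT}. The value function is then shown to be continuous, to solve a parabolic equation, and to satisfy smooth fit. Only then are the boundaries proved continuous and the local time formula of \cite{P1} applied. The closest later work that we know of treats related problems. Bayraktar and Wang \cite{BW}, continuing \cite{EW}, prove convexity preservation and a convex ordering for posterior statistics in exponential families; these results address the monotonicity step. Campbell and Engelund \cite{CE} obtain integral equations, with uniqueness for both kinds of horizon, for a smooth terminal cost and a volatility that factorises into functions of time and of state. Their derivation also uses smooth fit and local time.

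In this article the free-boundary problem is bypassed. The main observation is that free data cannot hurt the tester, and that free data for $h$ units of time are worth at most $ch$. A slight sharpening of these two bounds shows that the expected value of the remaining problem falls at rate $c$ in the continuation region and at rate $0$ inside the stopping region. Integrating gives a formula for the value function, before anything beyond semicontinuity is known about its regularity. Continuity of the boundaries, the integral equations, optimality for $T=\infty$ and the long-term limits all follow from this formula.

Several ingredients are borrowed. The choice of state variable, the extension to negative times, the approximation by finite horizons and the argument that keeps the boundaries away from $0$ and $1$ come from \cite{EV}, and Proposition~\ref{P:limit} condenses estimates made there. For the volatility we use the sign-change device of Karlin and Novikoff \cite{KN}; the shape of the likelihood ratio is exploited for the same purpose in \cite{EW,BW}. Running two diffusions on one Brownian path goes back to \cite{H,JT}, and it gives time-monotonicity for an estimation problem in \cite{EKV}. Our two-sided inequality is an elementary relative of the bounds on the compensator of a Snell envelope in \cite{J,JN}; see \cite{CS} for another route to integral equations that avoids local time. The uniqueness proof follows the scheme of Peskir \cite{P2}, as does the one in \cite{EV}, but is arranged to cover $T=\infty$.

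Section~\ref{S:form} sets up the stopping problem and states the theorem. Section~\ref{S:prob} concerns the process $\Pi$. The formula for the value function and the properties of the boundaries are proved in Section~\ref{S:stop}. The integral equations are treated in Section~\ref{S:int} and the long-term limits in Section~\ref{S:long}.

\section{Problem formulation and main result}\label{S:form}

As in \cite{EV}, we assume that
\[0<\mu([0,\infty))<1\qquad\text{and}\qquad\int_\R e^{\ep b^2}\mu(\vd b)<\infty\quad\text{for some }\ep>0.\]
For $t>-\ep$ and $x\in\R$, put
\[\mu_{t,x}(\vd b):=\frac{e^{bx-b^2t/2}\mu(\vd b)}{\int_\R e^{ax-a^2t/2}\mu(\vd a)},\qquad p(t,x):=\mu_{t,x}([0,\infty)).\]
The function $p$ is smooth, and $\partial_xp$ is the covariance of $b$ and $\Ind_{\{b\geq0\}}$ under $\mu_{t,x}$, which is positive. Monotone convergence on each half-line gives $p(t,-\infty)=0$ and $p(t,\infty)=1$. So $p(t,\cdot)$ has an inverse $x(t,\cdot):(0,1)\to\R$, smooth in both variables. Write $\nu_{t,\pi}:=\mu_{t,x(t,\pi)}$ and define the \emph{volatility}
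\begin{equation}\label{E:sigma}
\sigma(t,\pi):=\partial_xp(t,x(t,\pi))=(1-\pi)\int_{[0,\infty)}b\,\nu_{t,\pi}(\vd b)-\pi\int_{(-\infty,0)}b\,\nu_{t,\pi}(\vd b).
\end{equation}

For $z=(t,\pi)\in(-\ep,\infty)\times(0,1)$, let $\P_z$ be a measure under which $B$ has law $\nu_{t,\pi}$ and
\[X_s=x(t,\pi)+B(s-t)+W_{s-t},\qquad s\geq t.\]
The original problem corresponds to $z=(0,\mu([0,\infty)))$. Stopping times refer to the usual augmentation $(\F_s)_{s\geq t}$ of the filtration of $X$.

We use two textbook facts from filtering, see \cite[Propositions 3.16 and 2.30]{BC}: the law of $B$ given $\F_s$ is $\mu_{s,X_s}$, and $X$ is an $(\F_s)$-Brownian motion plus the integral of the smooth drift $\int b\,\mu_{s,X_s}(\vd b)$. Thus
\[\Pi_s:=\P_z(B\geq0\,|\,\F_s)=p(s,X_s)\]
is a continuous martingale in $(0,1)$ with $\vd\langle\Pi\rangle_s=\sigma^2(s,\Pi_s)\ud s$, and $Z_s:=(s,\Pi_s)$ is a strong Markov process. For $s>t$ the law of $X_s$ is a mixture of normal laws, so $\Pi_s$ has a positive density on $(0,1)$. Since $B=\lim_{s\to\infty}X_s/s$ is $\F_\infty$-measurable, $\Pi_\infty=\Ind_{\{B\geq0\}}$.

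On stopping at $\tau$, it is best to declare $B\geq0$ exactly when $\Pi_\tau\geq1/2$. The conditional probability of error is then $g(\Pi_\tau)$, where $g(\pi):=\pi\wedge(1-\pi)$. The minimal Bayes risk is therefore
\begin{equation}\label{E:v}
v^T(t,\pi):=\inf_{t\leq\tau\leq T}\E_{t,\pi}\left[g(\Pi_\tau)+c(\tau-t)\right].
\end{equation}
Note that $0\leq v^T\leq g$ and $g(\Pi_\infty)=0$. Let $\C^T:=\{v^T<g\}$ and $\D^T:=\{v^T=g\}$, and let $\tau^T$ be the first time that $Z$ is in $\D^T$. Finally, let $r\geq0$ be the essential infimum of $B$ on $\{B\geq0\}$, and $l\leq0$ its essential supremum on $\{B<0\}$.

The following theorem collects the main results of \cite{EV}. The uniqueness in (iii) for $T=\infty$ is not among them.

\begin{theorem}\label{T:main}
Let $T\in(0,\infty]$.
\begin{enumerate}[\rm(i)]
\item For each $\pi$, the function $\sigma(\cdot,\pi)$ is constant if $\mu$ is a two-point distribution, and strictly decreasing otherwise.
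\item There are continuous functions $b_1^T$ and $b_2^T$ on $[0,T)$, non-decreasing and non-increasing respectively, such that $0<b_1^T<1/2<b_2^T<1$ and
\[(t,\pi)\in\C^T\iff b_1^T(t)<\pi<b_2^T(t).\]
If $T<\infty$, both tend to $1/2$ as $t\uparrow T$. The time $\tau^T$ is optimal in \eqref{E:v}.
\item The pair $(b_1^T,b_2^T)$ is the only pair of continuous functions $(a_1,a_2)$ on $[0,T)$ with $0<a_1\leq1/2\leq a_2<1$ such that, for $i=1,2$ and $0\leq t<T$,
\begin{equation}\label{E:int}
g(a_i(t))=\E_{t,a_i(t)}[g(\Pi_T)]+c\int_t^T\P_{t,a_i(t)}\big(a_1(s)<\Pi_s<a_2(s)\big)\ud s.
\end{equation}
The first term on the right vanishes if $T=\infty$.
\item As $T\uparrow\infty$, we have $v^T\downarrow v^\infty$, $b_1^T\downarrow b_1^\infty$ and $b_2^T\uparrow b_2^\infty$ pointwise, and $\tau^T\uparrow\tau^\infty$ almost surely.
\item As $t\to\infty$, we have $\sigma(t,\pi)\to(r-l)\pi(1-\pi)$, $b_1^\infty(t)\to\gamma$ and $b_2^\infty(t)\to1-\gamma$, where $\gamma\in(0,1/2]$ is determined by
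\begin{equation}\label{E:gamma}
c\int_\gamma^{1-\gamma}\frac{\vd y}{y^2(1-y)^2}=(r-l)^2.
\end{equation}
Thus $\gamma=1/2$ if $l=r$. If $l<r$, then $\gamma$ and $1-\gamma$ are the boundaries for a two-point prior whose atoms are $r-l$ apart.
\end{enumerate}
\end{theorem}

The superscript $T$ is omitted when the horizon is fixed.

\section{The posterior probability process}\label{S:prob}

\subsection{Monotonicity of the volatility}

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\rm(i)}]
Let $-\ep<t<t'$, $\nu:=\nu_{t,\pi}$ and $f:=\vd\nu_{t',\pi}/\vd\nu$. Both measures give mass $\pi$ to $[0,\infty)$, so $f-1$ has $\nu$-integral zero over each of $(-\infty,0)$ and $[0,\infty)$. In particular, $f\geq1$ somewhere on each half-line. Since $\log f$ is a quadratic with negative leading coefficient, it has roots $\alpha_-<0\leq\alpha_+$, and $f(b)-1$ has the sign of $(b-\alpha_-)(\alpha_+-b)$. By \eqref{E:sigma} and the vanishing of the two integrals,
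\begin{align*}
\sigma(t,\pi)-\sigma(t',\pi)={}&(1-\pi)\int_{[0,\infty)}(\alpha_+-b)(f(b)-1)\,\nu(\vd b)\\
&+\pi\int_{(-\infty,0)}(b-\alpha_-)(f(b)-1)\,\nu(\vd b).
\end{align*}
Both integrands are positive except at $\alpha_\pm$, where they vanish. So the difference is positive unless $\mu$ has just two atoms, and in that case \eqref{E:sigma} reads $\sigma(t,\pi)=(r-l)\pi(1-\pi)$.
\end{proof}

\subsection{A common Brownian path}\label{S:clock}

Work under $\P_{t,\pi}$. Let $\zeta:=\langle\Pi\rangle_\infty$, and let $\Gamma^t:[0,\zeta)\to[t,\infty)$ be the inverse of $s\mapsto\langle\Pi\rangle_s$. By the Dambis--Dubins--Schwarz theorem \cite[Theorem 3.4.6 and Problem 3.4.7]{KS}, $\beta_u:=\Pi_{\Gamma^t_u}$ is a Brownian motion started at $\pi$ and run up to time $\zeta$. Since $\Pi$ stays in $(0,1)$ and tends to $0$ or $1$, the time $\zeta$ is the exit time of $\beta$ from $(0,1)$. In particular, the law of $\beta$ does not depend on $t$. Moreover,
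\begin{equation}\label{E:clock}
\frac{\vd}{\vd u}\Gamma^t_u=\sigma^{-2}(\Gamma^t_u,\beta_u),\qquad\Gamma^t_0=t.
\end{equation}
As $\sigma$ is smooth and positive, this ordinary differential equation has a unique solution, which is a non-anticipating functional of $\beta$. We may therefore solve it for another initial value $t'>t$ along the same path $\beta$. Then $(\Gamma^{t'},\beta)$ is, up to its time change, a copy of $Z$ under $\P_{t',\pi}$.

Solutions of \eqref{E:clock} do not cross, so $\Gamma^t<\Gamma^{t'}$. By Theorem~\ref{T:main}\,(i), $\Gamma^t$ then has the smaller derivative, and hence
\begin{equation}\label{E:compare}
\Gamma^t_u-t\leq\Gamma^{t'}_u-t',\qquad0\leq u<\zeta.
\end{equation}

\section{The optimal stopping problem}\label{S:stop}

We take $T<\infty$ in the first two subsections. Initial times range over $(-\ep,T]$.

\subsection{The continuation region}

\begin{lemma}
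The function $v$ is upper semicontinuous.
\end{lemma}

\begin{proof}
Given $B=b$, the process $\xi_u:=X_{t+u}-X_t$ is a Brownian motion with drift $b$; write $\E^b$ for the corresponding expectation on path space. Every stopping time in \eqref{E:v} is almost surely of the form $t+\theta_t$, where $\theta_t:=\theta\wedge(T-t)$ and $\theta$ is a stopping time of the right-continuous canonical filtration of $\xi$. Its cost is
\[\int_\R\E^b\Big[g\big(p(t+\theta_t,\,x(t,\pi)+\xi_{\theta_t})\big)+c\theta_t\Big]\,\nu_{t,\pi}(\vd b).\]
For fixed $\theta$ this is continuous in $(t,\pi)$ by dominated convergence. So $v$ is an infimum of continuous functions.
\end{proof}

Thus $\C$ is open and $\D$ is closed. We need one result from the general theory \cite[Theorem 2.4 and Corollary 2.9]{PS}. Suppose that $Z$ is a continuous strong Markov process in time-space with a finite horizon, that $G$ is bounded and continuous, and that $V(z)=\inf_\tau\E_z[G(Z_\tau)]$ is upper semicontinuous. Then the first entry time into $\{V=G\}$ is optimal, and $V(Z)$ is a right-continuous submartingale. Taking $G(s,\pi)=g(\pi)+cs$, we find that $\tau^T$ is optimal and that
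\begin{equation}\label{E:sub}
\E_z[v(Z_\rho)]\leq\E_z[v(Z_{\rho'})+c(\rho'-\rho)]
\end{equation}
for all stopping times $t\leq\rho\leq\rho'\leq T$.

\begin{proposition}\label{P:shape}
There are a non-decreasing function $b_1$ and a non-increasing function $b_2$ on $(-\ep,T)$ such that $0\leq b_1<1/2<b_2\leq1$ and $\C=\{(t,\pi):t<T,\ b_1(t)<\pi<b_2(t)\}$.
\end{proposition}

\begin{proof}
We first show that $v$ is non-decreasing in time. Let $t<t'\leq T$ and use the construction of Section~\ref{S:clock}. Let $\theta$ be the first time $u$ at which $(\Gamma^{t'}_u,\beta_u)\in\D$. Then $(\Gamma^{t'}_\theta,\beta_\theta)$ has the law of $Z_{\tau^T}$ under $\P_{t',\pi}$. The time $\tau:=\Gamma^t_\theta\leq T$ is a stopping time, because the event $\{\tau\leq s\}=\{\theta\leq\langle\Pi\rangle_s\}$ is determined by the path of $\Pi$ up to time $s$. By \eqref{E:compare},
\[v(t,\pi)\leq\E[g(\beta_\theta)+c(\Gamma^t_\theta-t)]\leq\E[g(\beta_\theta)+c(\Gamma^{t'}_\theta-t')]=v(t',\pi).\]

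Next, suppose that $(t,q)\in\D$ with $q\leq1/2$, and let $\pi<q$. By the first step, $[t,T]\times\{q\}\subseteq\D$. So $\Pi_{\tau^T}\leq q$ under $\P_{t,\pi}$, and
\[v(t,\pi)\geq\E_{t,\pi}[g(\Pi_{\tau^T})]=\E_{t,\pi}[\Pi_{\tau^T}]=\pi.\]
Hence $(t,\pi)\in\D$. The same argument applies above $1/2$.

It remains to check that $(t,1/2)\in\C$ for $t<T$. Under $\P_{t,1/2}$, the variable $\Pi_{t+h}$ has the law of $p(t+h,x(t,1/2)+Bh+\sqrt hN)$, where $N$ is standard normal and independent of $B$. By Fatou's lemma,
\[\liminf_{h\downarrow0}h^{-1/2}\,\E_{t,1/2}|\Pi_{t+h}-1/2|\geq\sigma(t,1/2)\,\E|N|>0.\]
So the cost $1/2-\E_{t,1/2}|\Pi_{t+h}-1/2|+ch$ of stopping at $t+h$ is below $1/2$ for small $h$.
\end{proof}

We set $b_1(T)=b_2(T)=1/2$, in agreement with $v(T,\cdot)=g$.

\subsection{A formula for the value function}

For a Borel set $A$ and $z=(t,\pi)$, define
\[U_A(z):=\E_z\left[g(\Pi_T)+c\int_t^T\Ind_A(Z_s)\ud s\right].\]
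This is the risk of a tester who observes until $T$ but is charged only while $Z$ is in $A$. The next result is the centre of the proof.

\begin{proposition}\label{P:rep}
We have $v=U_\C$.
\end{proposition}

\begin{proof}
Let $z=(t,\pi)$ and $t<s\leq T$. Write $\tau:=\tau^T$, and let $\rho$ be the first time that $\Pi$ is in the fixed interval $[b_1(t),b_2(t)]$. We claim that
\begin{equation}\label{E:key}
c\,\E_z[\tau\wedge s-t]\;\leq\;v(z)-\E_z[v(Z_s)]\;\leq\;c\,\E_z[s-\rho\wedge s].
\end{equation}
Since $g$ is concave, $g(\Pi)$ is a supermartingale. Using this, then $g\geq v$ and \eqref{E:sub}, we get
\begin{align*}
v(z)&=\E_z[g(\Pi_\tau)+c(\tau-t)]\\
&\geq\E_z[g(\Pi_{\tau\vee s})+c(\tau\vee s-s)]+c\,\E_z[\tau\wedge s-t]\\
&\geq\E_z[v(Z_s)]+c\,\E_z[\tau\wedge s-t],
\end{align*}
which is the left inequality. For the right one, note that $v(z)=\E_z[v(Z_{\rho\wedge s})]$. This is trivial if $\pi\in[b_1(t),b_2(t)]$. Otherwise, up to time $\rho\wedge s$, the process $Z$ stays in $\D$ and on one side of $1/2$, so $v(Z)$ coincides with one of the martingales $\Pi$ and $1-\Pi$. Now apply \eqref{E:sub} to $\rho\wedge s\leq s$.

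By \eqref{E:key}, the quotient
\[\Delta_h(z):=\frac{v(z)-\E_z[v(Z_{t+h})]}{h}\]
lies in $[0,c]$. If $z\in\C$, then $\tau>t$ almost surely, so $\Delta_h(z)\to c$ as $h\downarrow0$. If $\pi\notin[b_1(t),b_2(t)]$, then $\rho>t$ almost surely, so $\Delta_h(z)\to0$. Thus $\Delta_h\to c\Ind_\C$ off the two boundary curves.

Fix $z$ and put $m(s):=\E_z[v(Z_s)]$ for $s\in[t,T]$. The Markov property gives
\[\frac{m(s)-m(s+h)}{h}=\E_z[\Delta_h(Z_s)],\]
so $m$ is Lipschitz. For $s\in(t,T)$, the variable $\Pi_s$ has a density and so almost surely avoids $b_1(s)$ and $b_2(s)$. By bounded convergence, the right derivative of $m$ at $s$ is $-c\,\P_z(Z_s\in\C)$. Integrating from $t$ to $T$ gives the result, since $m(t)=v(z)$ and $m(T)=\E_z[g(\Pi_T)]$.
\end{proof}

\subsection{Passage to the infinite horizon}

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\rm(iv)}]
Clearly $v^T$ is non-increasing in $T$. If $\tau$ has finite mean, the cost of $\tau\wedge T$ tends to that of $\tau$, so $v^T\downarrow v^\infty$. Hence $\C^\infty$ is the increasing union of the open sets $\C^T$. It is therefore open, and it has the form described in Proposition~\ref{P:shape}, with $b_i^\infty:=\lim_Tb_i^T$. For $u<\tau^\infty$, the compact set $\{Z_s:t\leq s\leq u\}$ lies in $\C^\infty$ and so in some $\C^T$. This gives $\tau^T\uparrow\tau^\infty$.
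\end{proof}

Since $\E_z[g(\Pi_T)]\to0$, monotone convergence extends Proposition~\ref{P:rep} to $T=\infty$. From now on $T\in(0,\infty]$ is arbitrary.

For every stopping time $\rho\in[t,T]$, the strong Markov property gives
\begin{equation}\label{E:markov}
U_A(z)=\E_z\left[U_A(Z_\rho)+c\int_t^\rho\Ind_A(Z_s)\ud s\right],
\end{equation}
where $U_A(Z_\rho)$ means $g(\Pi_T)$ on $\{\rho=T\}$. All terms are non-negative, so \eqref{E:markov} needs no integrability, and $\rho$ may be infinite if $T$ is.

\subsection{Continuity of the boundaries}

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\rm(ii)}]
With $A=\C$ and $\rho=\tau^T$, formula \eqref{E:markov} reads $v(z)=\E_z[g(\Pi_{\tau^T})+c(\tau^T-t)]$. So $\tau^T$ is optimal for $T=\infty$ too. We prove the remaining claims for $b_1$; the proofs for $b_2$ are symmetric.

Suppose that $b_1(s)=0$ for some $s\in[0,T)$, and take $t\in(-\ep,s)$. Then $b_1=0$ on $[t,s]$. By Proposition~\ref{P:rep} and Markov's inequality,
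\[\pi\geq v(t,\pi)\geq c\int_t^s\P_{t,\pi}(\Pi_u<1/2)\ud u\geq c(s-t)(1-2\pi),\]
which is false for small $\pi$. Hence $b_1>0$.

The function $b_1$ is right-continuous because it is non-decreasing and $\C$ is open. Suppose that $b_1(s-)<b_1(s)$ for some finite $s\in(0,T]$, and choose an interval $J=[\pi-\delta,\pi+\delta]$ strictly between these two values. Start at $(s-h,\pi)$, where $0<h<s$, and let $\eta$ be the probability that $\Pi$ leaves $J$ by time $s$. While $\Pi$ is in $J$, its quadratic variation grows at a rate of at most $K:=\max_J\sigma^2(0,\cdot)$. So $\eta$ is at most the probability that a Brownian motion moves a distance $\delta$ within time $Kh$, which is $o(h)$.

If $\Pi$ does not leave $J$, then $Z_u\in\C$ for all $u<s$, and $v(Z_s)=\Pi_s$. In any case $v(Z_s)\geq\Pi_s-1$. So \eqref{E:markov} with $A=\C$ and $\rho=s$ gives
\[\pi\geq v(s-h,\pi)\geq\pi-\eta+ch(1-\eta),\]
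which is false for small $h$. Thus $b_1$ is continuous, and the case $s=T<\infty$ shows that $b_1(T-)=1/2$.
\end{proof}

\begin{remark}
Smooth fit, though not needed, is a by-product. For bounded Borel $f$ and $s>t$, the function
\[x\mapsto\int_\R\E\big[f(x+b(s-t)+W_{s-t})\big]\,\mu_{t,x}(\vd b)\]
is $C^1$, with derivative bounded by $\|f\|_\infty\big((s-t)^{-1/2}+2\int|b|\,\mu_{t,x}(\vd b)\big)$. This bound is integrable in $s$ over bounded intervals. So \eqref{E:markov}, with $A=\C$ and a constant $\rho\in(t,T)$, shows that $v(t,\cdot)$ is $C^1$.
\end{remark}

\section{The integral equations}\label{S:int}

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\rm(iii)}]
Evaluating $v=U_\C$ at the points $(t,b_i(t))\in\D$ shows that $(b_1,b_2)$ solves \eqref{E:int}.

Conversely, let $(a_1,a_2)$ be a solution as in the theorem. We consider only non-negative times, and put $A:=\{(t,\pi):t<T,\ a_1(t)<\pi<a_2(t)\}$. Equation \eqref{E:int} says that $U_A=g$ on the graphs of $a_1$ and $a_2$.

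\smallskip\noindent
\underline{Step 1}: $U_A=g$ outside $A$, and $U_A\geq v$ everywhere.

\noindent
Let $\rho$ be the first time that $Z$ is on one of the two graphs, with $\rho:=T$ if this never happens. In both cases $U_A(Z_\rho)=g(\Pi_\rho)$. If $z\notin A$, then up to time $\rho$ the process stays outside $A$ and on one side of $1/2$. So \eqref{E:markov} and optional sampling for the bounded martingale $\Pi$ give $U_A(z)=\E_z[g(\Pi_\rho)]=g(\pi)\geq v(z)$. If $z\in A$, then \eqref{E:markov} gives $U_A(z)=\E_z[g(\Pi_\rho)+c(\rho-t)]\geq v(z)$.

\smallskip\noindent
\underline{Step 2}: $A\subseteq\C$.

\noindent
Suppose that $a_1(t)<q:=b_1(t)$ for some $t$. Choose $q'<q$ and $h\in(0,T-t)$ such that $a_1<q'$ on $[t,t+h]$. Start at $z=(t,a_1(t))$, and let $\rho$ be the first time that $\Pi$ hits $q$, capped at $t+h$. Since $b_1$ is non-decreasing, $U_A(Z_\rho)\geq v(Z_\rho)=\Pi_\rho$. So \eqref{E:markov} gives
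\[a_1(t)=U_A(z)\geq a_1(t)+c\,\E_z\left[\int_t^\rho\Ind_A(Z_s)\ud s\right].\]
However, the event $\{\Pi_{t+h}>q\}$ has positive probability. On this event $\Pi$ spends a positive time in $(q',q)$ before $\rho$, and $[t,t+h]\times(q',q)\subseteq A$. This is a contradiction, so $a_1\geq b_1$. Symmetrically, $a_2\leq b_2$.

\smallskip
Step 2 gives $U_A\leq U_\C=v$. By Step 1, then, $v=U_A=g$ outside $A$. Hence $A=\C$, that is, $(a_1,a_2)=(b_1,b_2)$.
\end{proof}

\section{Long-term limits}\label{S:long}

\subsection{The volatility}

\begin{proposition}\label{P:limit}
As $t\to\infty$, $\sigma(t,\pi)$ tends to $\sigma(\infty,\pi):=(r-l)\pi(1-\pi)$.
\end{proposition}

\begin{proof}
The $\mu$-density of $\mu_{t,ty}$ is proportional to $w(b):=e^{t(by-b^2/2)}$. Fix $\delta>0$ and let $t\to\infty$. If $y=r+\delta$, then $w\geq1$ on $[0,y]$, a set of positive mass, while $w\downarrow0$ on $(-\infty,0)$; so $p(t,ty)\to1$. If $y=l-\delta$, then $w\uparrow\infty$ on $[y,0)$, a set of positive mass, while $w\leq1$ on $[0,\infty)$; so $p(t,ty)\to0$. Consequently $y:=x(t,\pi)/t$ lies in $(l-\delta,r+\delta)$ for all large $t$.

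For this $y$, and for $b\geq r+3\delta$ and $b'\in[r,r+\delta]$,
\[\frac{w(b)}{w(b')}=\exp\Big(-t(b-b')\Big(\frac{b+b'}2-y\Big)\Big)\leq e^{-t\delta^2}.\]
It follows that
\[\pi r\leq\int_{[0,\infty)}b\,\nu_{t,\pi}(\vd b)\leq\pi(r+3\delta)+e^{-t\delta^2}\,\frac{\int_\R|b|\,\mu(\vd b)}{\mu([r,r+\delta])}.\]
As $\delta$ is arbitrary, the integral in the middle tends to $\pi r$. The same estimate with $b\leq l-3\delta$ and $b'\in[l-\delta,l]$ shows that the integral over $(-\infty,0)$ tends to $(1-\pi)l$. Now use \eqref{E:sigma}.
\end{proof}

\subsection{The boundaries}

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\rm(v)}]
Let $T=\infty$ and $\gamma_i:=\lim_{t\to\infty}b_i(t)$. In the clock \eqref{E:clock}, Proposition~\ref{P:rep} reads
\[v(t,\pi)=c\,\E\left[\int_0^\zeta(\Ind_\C\,\sigma^{-2})(\Gamma^t_u,\beta_u)\ud u\right].\]
For $s\geq t$, the monotonicity of $\sigma$, $b_1$ and $b_2$ gives
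\[\frac{\Ind_{(\gamma_1,\gamma_2)}(y)}{\sigma^2(t,y)}\leq(\Ind_\C\,\sigma^{-2})(s,y)\leq\frac{\Ind_{(b_1(t),b_2(t))}(y)}{\sigma^2(\infty,y)},\]
where the upper bound is to be ignored if $l=r$. Recall the Green function of Brownian motion in $(0,1)$: for Borel $\phi\geq0$,
\[\E\left[\int_0^\zeta\phi(\beta_u)\ud u\right]=2\int_0^1(\pi\wedge y)(1-\pi\vee y)\,\phi(y)\ud y.\]
Take $\pi=b_1(t)$ and then $\pi=b_2(t)$, and divide by $v(t,\pi)=g(\pi)>0$. For $k(y)=1-y$ and $k(y)=y$ respectively, we obtain
\[2c\int_{\gamma_1}^{\gamma_2}\frac{k(y)}{\sigma^2(t,y)}\ud y\;\leq\;1\;\leq\;2c\int_{b_1(t)}^{b_2(t)}\frac{k(y)}{\sigma^2(\infty,y)}\ud y.\]
Let $t\to\infty$ and use Proposition~\ref{P:limit}. If $l=r$, the left inequality forces $\gamma_1=\gamma_2=1/2$. If $l<r$, the two bounds have the same limit, so
\[2c\int_{\gamma_1}^{\gamma_2}\frac{k(y)}{y^2(1-y)^2}\ud y=(r-l)^2\]
for both choices of $k$. In particular $\gamma_1<\gamma_2$. The difference of these two equations gives $\gamma_1(1-\gamma_1)=\gamma_2(1-\gamma_2)$, so $\gamma_2=1-\gamma_1$. Their sum then gives \eqref{E:gamma} with $\gamma=\gamma_1$. The left-hand side of \eqref{E:gamma} is strictly decreasing in $\gamma$, so the root is unique.

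Finally, for a two-point prior $\sigma$ does not depend on time, and hence neither does $v^\infty$. Its boundaries are then constant, so they equal the limits just computed.
\end{proof}

\end{document}
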